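# Integral Reduction by Unitarity Method for Ladder Diagrams: All Loops and All Masses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the master integrals of the planar four-point ladder on its iterated two-particle cut, at every loop order $L$ and for arbitrary internal and external masses. The result is exact in the dimension and covers all numerators and propagator powers. The number of masters depends on the masses only through the number $r$ of rungs that are neither soft nor collinear, and equals $2^{r-1}(2L+2-r)$. We give an explicit basis and closed reduction identities, and prove completeness and independence. In particular, the massless ladder has exactly $L$ masters in its top sector, and we obtain its Picard–Fuchs operator for all $L$.

## 1 Introduction

A loop amplitude is usually computed by expanding it in master integrals with rational coefficients. The standard tool is integration by parts (IBP) [1]. The unitarity method obtains the coefficients from cuts instead, but it needs a basis as input.

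Feng, Zhen, Huang and Zhou [2] proposed to find the basis from the cuts themselves. They cut four propagators of the double box, integrated over the real phase space, and read off bases from the analytic "signatures" of the result. With massless propagators they integrated the double-triangle and triangle-box daughters in $4-2\epsilon$ dimensions. For the double box itself they treated massless legs and one family of numerators, to leading order in the extra-dimensional momenta. General numerators and massive propagators were left open.

Much more is known from other methods. The double-box bases with massless propagators were found in [3], and symbolic two-loop reduction rules are now available [4]. Ladders with massless propagators have been reduced at three loops with up to two off-shell legs [5], and at four loops on shell [6]. Each of these calculations treats one loop order and one mass configuration. All-loop counts and bases exist for some other families, notably the banana graphs [7, 8]. We know of no such basis for four-point ladders.

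The closest all-order result comes from algebraic statistics. Dinu and Vodička [9] proved the conjecture of Drton, Sturmfels and Sullivant that the Gaussian $n$-cycle has maximum likelihood degree $(n-3)2^{n-2}+1$. For $n=L+2$, their likelihood equations are the critical point equations of the determinant $\mathcal G$ defined below. By the Lee–Pomeransky criterion [10], their theorem therefore predicts the size of the top sector for generic masses. It gives no basis or reduction, and it does not apply to the mass configurations of gauge theories. A count by sectors can also miss relations between sectors [11].

In this paper we solve the basis problem on the cut of [2] for all loop orders and all masses. On this cut the ladder is a single partial wave sum. We show that every relation in the top sector comes from telescoping this sum, which turns the reduction into a problem in one variable.

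Several ingredients are borrowed. Numerators are traded for dimension shifts following Tarasov [12]. The partial wave sum is the partition function of a classical spin ring [13]. The pole argument in section 4.3 is familiar from symbolic summation [14]. Systems of pairwise equal second-order operators, studied through their leading symbols, also occur for banana integrals [8]. The theorem of [9] is not used.

Section 2 fixes notation and states the result. Section 3 carries out the phase space integration. The mother topology is treated in section 4 and its daughters in section 5. Section 6 gives examples and section 7 concludes. Appendix A collects operator identities, and Appendix B derives the dimension shift.

## 2 Setup

### 2.1 Ladder integrals and their cut

Let $K_1,\dots,K_4$ be the external momenta, with $K=K_1+K_2$, $s=K^2$ and $t=(K_1+K_4)^2$. The loop momenta $\ell_1,\dots,\ell_L$ live in $D=4-2\epsilon$ dimensions, and we put $\ell_0=K_1$, $\ell_{L+1}=-K_4$. The inverse propagators are

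$$
\begin{aligned}
\text{rails:}&\quad \ell_i^2-m_i^2,\quad (K-\ell_i)^2-\bar m_i^2, && 1\le i\le L,\\
\text{rungs:}&\quad (\ell_e-\ell_{e-1})^2-M_e^2, && 1\le e\le L+1 .
\end{aligned}
$$

The external masses are written $m_i^2=\ell_i^2$ and $\bar m_i^2=(K-\ell_i)^2$ for $i=0,L+1$. For $L=2$ this is the topology $\mathcal A_{313}$ of [2].

We use the Baikov representation [15], whose variables are the scalar products that involve loop momenta. Apart from a function of $D$ and the prefactor $\det\mathrm{Gram}(K,K_1,K_4)^{\epsilon}$, the integrands are

$$
\frac{N\,\mathcal B^{\kappa+j}}{\prod_a P_a^{\alpha_a}},\qquad \mathcal B=\det\mathrm{Gram}(K,\ell_0,\dots,\ell_{L+1}),\qquad \kappa=\frac{D-L-4}{2}. \tag{2.1}
$$

Here $N$ is any polynomial, the $P_a$ are the inverse propagators, and the $\alpha_a$ are non-negative integers. The integer $j$ allows for dimension shifts. Coefficients lie in $\Bbbk=\mathbb C(D)$. As usual [16], master integrals are a basis of the integrands modulo total derivatives. Graph symmetries at coinciding masses are not imposed.

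Take an inverse propagator $P$ as a coordinate. Integration by parts lowers every pole in $P$ to a simple pole. The residue at $P=0$ kills $P$-derivatives and terms without a pole. Cutting $P$ is therefore equivalent to working modulo the integrals in which $P$ is absent.

We cut all $2L$ rails. Let $\mathcal W$ be the space of integrands (2.1) modulo total derivatives and terms with a missing rail. It contains the mother topology and the daughters obtained by pinching rungs. Let $\mathcal W_{\rm top}$ be its quotient by the daughters.

### 2.2 Phase space variables

Set

$$
n=L+2,\qquad d=D-1,\qquad \lambda=\tfrac d2-1=\tfrac12-\epsilon,\qquad \beta=1-\lambda=\tfrac12+\epsilon ,
$$

so that $\kappa=(d-n-1)/2$. Indices run modulo $n$ over $[n]=\{0,\dots,L+1\}$.

On the cut, in the rest frame of $K$, we have $\ell_i=(E_i,\rho_i\mathbf w_i)$ with unit vectors $\mathbf w_i$ and

$$
E_i=\frac{s+m_i^2-\bar m_i^2}{2\sqrt s},\qquad \rho_i^2=E_i^2-m_i^2 .
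$$

Let $G_{ij}=\mathbf w_i\cdot\mathbf w_j$ and $\mathcal G=\det G$. Then $\mathcal B$ is a constant multiple of $\mathcal G$. We write $u_e=G_{e-1,e}$ for $e\in[n]$, and denote the other off-diagonal entries by $y$. With $M_0^2\equiv t$, define

$$
x_e=\frac{2E_{e-1}E_e+M_e^2-m_{e-1}^2-m_e^2}{2\rho_{e-1}\rho_e},\qquad e\in[n]. \tag{2.2}
$$

Rung $e$ equals $2\rho_{e-1}\rho_e(u_e-x_e)$, and $u_0=x_0$ is the cosine of the scattering angle. Thus $\mathcal W$ consists of the integrands

$$
\frac{f}{\prod_{e=1}^{L+1}(u_e-x_e)^{\alpha_e}}\bigg|_{u_0=x_0},\qquad f\in\mathcal M\equiv\Bbbk[u,y,\mathcal G^{-1}]\,\mathcal G^{\kappa}, \tag{2.3}
$$

modulo derivatives in $u_1,\dots,u_{L+1}$ and $y$.

**Hard rungs:** We call rung $e$ *hard* if $x_e\neq\pm1$. Put $\Delta=m_e^2-m_{e-1}^2-M_e^2$, $\bar\Delta=\bar m_e^2-\bar m_{e-1}^2-M_e^2$ and $s'=s-m_{e-1}^2-\bar m_{e-1}^2$. Evaluating $\det\mathrm{Gram}(K,\ell_{e-1},\ell_e)$ with the rung on shell gives

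$$
4s\rho_{e-1}^2\rho_e^2(x_e^2-1)=M_e^2\,(s'^2-4m_{e-1}^2\bar m_{e-1}^2)+\Delta\bar\Delta\,s'+\Delta^2\bar m_{e-1}^2+\bar\Delta^2m_{e-1}^2 .
$$

So for generic $s$ a rung fails to be hard exactly when $M_e=0$ and one of the following holds:

- neither rail changes its mass at the rung (a *soft* rung);
- all three lines at one end of the rung are massless (a *collinear* rung).

**Regular points:** For signs $\sigma_e=\pm1$ and $S\subseteq[n]$, let

$$
\xi_e=x_e+\sigma_e\sqrt{x_e^2-1},\qquad \xi_S=\prod_{e\in S}\xi_e,\qquad \xi=\xi_{[n]} .
$$

A kinematic point is *regular* if $s\ne0$, all $\rho_i\ne0$, $x_0\neq\pm1$, and $\xi\ne1$ for every choice of signs. This places no condition on the masses. It excludes finitely many values of $s$ and, for each remaining $s$, finitely many values of $t$.

### 2.3 Overview of results

For a set $S$ of rungs, let $\mathcal A[S]$ be the scalar ladder with the rungs in $S$ squared. Let $\mathcal C[S]$ be the scalar daughter that keeps only the rungs in $S$.

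**Theorem.** *Let $L\ge1$ and let the masses be arbitrary. At every regular point the following integrals form a basis of $\mathcal W$, where $S$ runs over the sets of hard rungs:*

$$
\partial_t^{\,a}\mathcal A[S]\quad(a\ge 0,\ a+|S|\le L-1),\qquad\qquad \mathcal C[S]\quad(|S|\le L). \tag{2.4}
$$

*The first group is a basis of $\mathcal W_{\rm top}$. If $r$ of the $L+1$ rungs are hard, then*

$$
\dim\mathcal W_{\rm top}=2^{r-1}(2L-r)+\delta_{r,L+1},\qquad \dim\mathcal W=2^{r-1}(2L+2-r). \tag{2.5}
$$

Equation (2.5) follows from (2.4), since the two groups have $\sum_j\binom rj\max(L-j,0)$ and $2^r-\delta_{r,L+1}$ elements. The rest of the proof occupies sections 3 to 5.

## 3 The phase space integration

In this section all the $u_e$, including $u_0$, are variables.

### 3.1 Signatures

We use two classical facts [17], in which $\Gamma_n$ is the multivariate gamma function. For integer $d\ge n$, the Gram matrix of $n$ independent uniform unit vectors in $\mathbb R^d$ has density $c(d)\mathcal G^\kappa$ on $G>0$, with $c(d)=\Gamma(d/2)^n/\Gamma_n(d/2)$. For symmetric matrices with free diagonal and $Y>0$,

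$$
\int_{G>0}dG\,(\det G)^{\kappa}\,e^{-\mathrm{tr}\,YG}=\Gamma_n(d/2)\,(\det Y)^{-d/2}. \tag{3.1}
$$

For $f\in\mathcal M$ and large $d$, put $\langle f\rangle=c(d)\int_{G>0}f\,du\,dy$. This is a rational function of $d$, because $c(d+2)/c(d)$ and all spherical averages of polynomials are rational. For $X\subseteq[n]$, define the *signature* of $f$ as the formal series

$$
\Big\langle f\,\exp\sum_{e\in X}b_eu_e\Big\rangle\in\Bbbk[[b]] .
$$

It encodes the real phase space integral with the $u_e$, $e\in X$, held fixed.

**Lemma 1.** *The signature of $f$ vanishes if and only if $f$ is a sum of derivatives of elements of $\mathcal M$ with respect to variables other than $u_e$, $e\in X$.*

*Proof.* Such derivatives have zero signature, since there are no boundary terms at large $d$.

For the converse, free the diagonal of $G$, and let $\hat\partial_G$ be the matrix with entries $\frac12(1+\delta_{ik})\,\partial/\partial G_{ik}$. Given a polynomial $N(G)$ and an integer $j\ge\deg N$, define a polynomial $R$ over $\Bbbk$ by

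$$
\Gamma_n(d/2)\,N(-\hat\partial_Y)(\det Y)^{-d/2}=\Gamma_n(d/2+j)\,R(Y)\,(\det Y)^{-d/2-j}. \tag{3.2}
$$

By (3.1), at large $d$ the two sides of (3.2) are the Laplace transforms of the two sides of

$$
N\,(\det G)^\kappa=R(\hat\partial_G)\,(\det G)^{\kappa+j}. \tag{3.3}
$$

Hence (3.3) holds identically in $d$.

Now let $f$ have zero signature. After shifting $d$ we may assume $f=N\mathcal G^\kappa$. The reflections $\mathbf w_i\to-\mathbf w_i$ preserve the vanishing of the signature, so we may also assume that $N$ has definite parity under each of them. Inserting powers of the $G_{ii}$ then makes $N$ homogeneous in each vector.

Expand the Laplace transform (3.2) around $Y=1$ in the diagonal entries and the entries belonging to $X$. Each Taylor coefficient is a product of radial integrals and a coefficient of the signature, so it vanishes. Therefore every monomial of $R$ contains an off-diagonal entry outside $X$. Setting $G_{ii}=1$ in (3.3) proves the claim. ∎

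### 3.2 The partial wave sum

Take $X=[n]$ and let $\mathcal H=\mathcal M/\sum_y\partial_y\mathcal M$. The algebra $\mathcal D$ generated over $\Bbbk$ by the $u_e$ and $\partial_e=\partial/\partial u_e$ acts on $\mathcal H$. By Lemma 1, an element of $\mathcal H$ is determined by its signature. On signatures, $u_e$ acts as $\partial/\partial b_e$ and $\partial_e$ as $-b_e$.

Let $F$ be the class of $\mathcal G^\kappa$. Its signature $Z_\lambda$ is the trace of the product of the $n$ kernels $e^{b_e\mathbf w\cdot\mathbf w'}$ on the sphere. By the Funk–Hecke formula, such a kernel acts on harmonics of degree $l$ with eigenvalue

$$
\varphi_l(b)=\Gamma(\lambda+1)\,(2/b)^{\lambda}\,I_{l+\lambda}(b).
$$

There are $(l+\lambda)g_l/\lambda$ of these harmonics, where $g_l=(2\lambda)_l/l!$. Hence

$$
Z_\lambda=\frac1\lambda\sum_{l\ge0}\nu\,g_l\,\Phi_l,\qquad \Phi_l=\prod_{e\in[n]}\varphi_l(b_e),\qquad \frac{g_{l+1}}{g_l}=\frac{\nu+\lambda}{\nu+\beta}. \tag{3.4}
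$$

In formulae containing $l$ we always mean $\nu=l+\lambda$. Elsewhere $\nu$ is a free commuting variable. Since $\varphi_l=O(b^l)$, all our sums converge as formal series.

Introduce the operators

$$
\mathcal L_e=(u_e\partial_e+\beta)^2-\partial_e^2,\qquad A_e(\nu)=(u_e^2-1)\partial_e+(\beta+\nu)u_e .
$$

As shown in Appendix A, in each variable

$$
\mathcal L\varphi_l=\nu^2\varphi_l,\qquad A(\pm\nu)\varphi_l=(\lambda\pm\nu)\,\varphi_{l\pm1}. \tag{3.5}
$$

The first equation and Lemma 1 give

$$
\mathcal L_eF=\mathcal L_0F\qquad\text{for all }e. \tag{3.6}
$$

For $T(\nu)\in\mathcal D[\nu]$, write $T(\nu)-T(-\nu)=2\sum_jQ_j\nu^{2j+1}$ and define $T^\sharp=\sum_jQ_j\mathcal L_0^j$. Then

$$
2\lambda\,T^\sharp Z_\lambda=\sum_{l\ge0}g_l\,[T(\nu)-T(-\nu)]\,\Phi_l . \tag{3.7}
$$

### 3.3 Removing numerators

**Lemma 2.** $\mathcal H=\mathcal DF$.

*Proof.* By (3.3), with $d$ shifted if necessary, any element of $\mathcal M$ is a combination of derivatives of $(\det G)^{\kappa+j}$ with $j\ge0$, evaluated at $G_{ii}=1$. Terms containing a $y$-derivative vanish in $\mathcal H$.

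Each derivative $\psi$ of $(\det G)^{\kappa+j}$ is homogeneous in each vector:

$$
\Big(2G_{ii}\frac{\partial}{\partial G_{ii}}+\sum_{k\neq i}G_{ik}\frac{\partial}{\partial G_{ik}}\Big)\psi=\text{const}\cdot\psi .
$$

Moreover $y\,\partial_y\psi=-\psi$ in $\mathcal H$. So the diagonal derivatives can be replaced, one at a time, by elements of $\mathcal D$. This leaves an element of $\mathcal D$ acting on the class of $\mathcal G^{\kappa+j}$.

The signature of that class is a non-zero multiple of $Z_{\lambda+j}$. Appendix B constructs an operator in $\mathcal D$ that maps $Z_\lambda$ to $Z_{\lambda+1}$. Iterating it and using Lemma 1 shows that the class lies in $\mathcal DF$. ∎

## 4 The integral bases of the mother topology

Cutting the rungs in (2.3) gives

$$
\mathcal W_{\rm top}=\mathcal H\Big/\sum_{e\in[n]}(u_e-x_e)\,\mathcal H . \tag{4.1}
$$

Fix a regular point. Let $J$ consist of $0$ and the hard rungs, and put $k=n-|J|$. We abbreviate $\partial_S=\prod_{e\in S}\partial_e$, $A_S=\prod_{e\in S}A_e$ and $S^c=[n]\setminus S$.

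### 4.1 The reduction identities

For $S\subseteq[n]$ and a polynomial $p$, define

$$
T_{S,p}(\nu)=p(\nu+\tfrac12)\,(\beta+\nu)^{n-1-|S|}A_S(\nu)+(-1)^n\,p(\nu-\tfrac12)\,(\beta-\nu)^{|S|-1}A_{S^c}(-\nu). \tag{4.2}
$$

We require $p(-\epsilon)=0$ if $S=[n]$, and $p(\epsilon)=0$ if $S=\emptyset$. Then $T_{S,p}$ is polynomial in $\nu$. With $\check p(\nu)=p(-\nu)$ it satisfies

$$
T_{S,p}(-\nu)=(-1)^n\,T_{S^c,\check p}(\nu). \tag{4.3}
$$

**Lemma 3.** $T_{S,p}^\sharp F=0$.

*Proof.* By (3.5), the first term of (4.2) contributes to $g_lT_{S,p}(\nu)\Phi_l$ the amount

$$
\chi_l=p(\nu+\tfrac12)\,g_l\,(l+1)^{n-1-|S|}(l+2\lambda)^{|S|}\prod_{e\in S}\varphi_{l+1}(b_e)\prod_{e\notin S}\varphi_l(b_e).
$$

For $l\ge1$ the second term contributes $-\chi_{l-1}$, because $lg_l=(l-1+2\lambda)g_{l-1}$. For $l=0$ it contributes nothing: either $S^c\neq\emptyset$ and $A(-\lambda)\varphi_0=0$, or $S=[n]$ and $p(\lambda-\frac12)=0$.

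The sum over $l$ therefore telescopes to zero. By (4.3) the same holds for $T_{S,p}(-\nu)$. Now apply (3.7) and Lemma 1. ∎

### 4.2 Completeness

By Lemma 2 and (4.1), the derivatives of $F$ span $\mathcal W_{\rm top}$. In each variable we have

$$
\partial^j\mathcal L=(u^2-1)\,\partial^{j+2}+(2j+2\beta+1)\,u\,\partial^{j+1}+(j+\beta)^2\,\partial^j . \tag{4.4}
$$

Set $u_e=x_e$ in the coefficients, and use (3.6) to replace $\mathcal L_e$ by $\mathcal L_0$. For $e\in J$ this eliminates all powers of $\partial_e$ above the first. For $e\notin J$ the leading term is absent, and $\partial_e$ is eliminated altogether. Thus the elements $\partial_S\mathcal L_0^jF$ with $S\subseteq J$ span.

Let $\Lambda$ be the free $\Bbbk[\nu]$-module with basis $\partial_S$, $S\subseteq J$, and let $\Lambda^{\rm odd}$ be its part that is odd in $\nu$. We have obtained a surjection

$$
\Lambda^{\rm odd}\to\mathcal W_{\rm top},\qquad \nu^{2j+1}\partial_S\mapsto\partial_S\mathcal L_0^jF . \tag{4.5}
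$$

At $u=x$ each $T_{S,p}$ lies in $\Lambda$. By Lemma 3 its odd part lies in the kernel of (4.5).

**Degree and symbol:** Give $\nu$ and each $\partial_e$ degree one. The *symbol* of an element is obtained from its part of highest degree by substituting

$$
\nu\to1,\qquad \partial_e\to\sigma_e/\sqrt{x_e^2-1}.
$$

It is a function of $\sigma\in\{\pm1\}^J$, and together with the degree it determines that part. The symbols of $A_e(\nu)$ and $A_e(-\nu)$ are $\xi_e$ and $-1/\xi_e$. This is also true for $e\notin J$, where $\xi_e=x_e=\pm1$. So for monic $p$,

$$
\deg T_{S,p}=n-1+\deg p,\qquad \text{symbol of }T_{S,p}=(1-\xi^{-1})\,\xi_S . \tag{4.6}
$$

The $\xi_S$ with $S\subseteq J$ form a basis of all functions of $\sigma$. At a regular point $1-\xi^{-1}$ vanishes nowhere.

**Lowering the degree:** We claim that any $q\in\Lambda^{\rm odd}$ of degree at least $n-1$ can be lowered in degree modulo the kernel. It suffices to find a combination of the $T_{S,p}$ with the same degree and symbol as $q$, and to subtract its odd part.

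1. If $\deg q\ge n$, every $S$ occurs in (4.6) in that degree, so every symbol is reached.

2. If $\deg q=n-1$ and $k\ge1$, take $p=1$. Then $S$ must be non-empty and proper. We can use every non-empty $S\subseteq J$, together with $S=J^c$, for which $\xi_S=\pm1$. Again every symbol is reached.

3. If $\deg q=n-1$ and $k=0$, the $2^n-2$ elements $T_{S,1}$ have independent symbols. By (4.3) they give $2^{n-1}-1$ odd combinations $T_{S,1}-(-1)^nT_{S^c,1}$ with independent symbols. The odd monomials of this degree are $\nu^{n-1-|S|}\partial_S$ with $n-|S|$ even and positive. There are also $2^{n-1}-1$ of them, so every odd symbol is reached.

This proves the claim. Hence $\mathcal W_{\rm top}$ is spanned by the images of the odd monomials of degree at most $n-2$:

$$
\partial_S\mathcal L_0^jF,\qquad S\subseteq J,\qquad 2j+|S|\le L-1 . \tag{4.7}
$$

### 4.3 Independence

Suppose that $q\in\Lambda^{\rm odd}$ has degree at most $n-2$ and lies in the kernel of (4.5). We show in three steps that $q=0$.

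**The shift operator:** Let $\mathcal D(\nu)$ be $\mathcal D$ with coefficients rational in $\nu$, and set

$$
\mathcal V=\mathcal D(\nu)\Big/\sum_e\mathcal D(\nu)(\mathcal L_e-\nu^2),\qquad \mathcal V_x=\mathcal V\Big/\sum_e(u_e-x_e)\mathcal V .
$$

The space $\mathcal V_x$ is a tensor product of one-variable quotients. In each of them the relations obtained from (4.4) are triangular. So the $\partial_S$ with $S\subseteq J$ are a basis of $\mathcal V_x$ over $\Bbbk(\nu)$, and $\Lambda\subset\mathcal V_x$.

Appendix A constructs elements $v_\delta\in\mathcal V$ for $\delta\in\mathbb Z^n$, with $v_0=1$, which obey the same relations (3.5) as $\prod_e\varphi_{l+\delta_e}(b_e)$. With $\mathbf 1=(1,\dots,1)$, define

$$
\tau\,Q(\nu)=\frac{\nu+\lambda}{\nu+\beta}\,Q(\nu+1)\,v_{\mathbf 1}.
$$

This is well defined because $\mathcal L_ev_{\mathbf 1}=(\nu+1)^2v_{\mathbf 1}$. It represents the shift $l\to l+1$ in $g_lQ(\nu)\Phi_l$, and it sends $v_\delta$ to $\frac{\nu+\lambda}{\nu+\beta}v_{\delta+\mathbf 1}$. It is invertible and commutes with $\mathcal D$, so it also acts on $\mathcal V_x$.

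From (3.5) we find

$$
\tau A_{S^c}(-\nu)=(-1)^{n-|S|}(\nu+\lambda)^{1-|S|}(\nu+\beta)^{n-1-|S|}A_S(\nu). \tag{4.8}
$$

In $\mathcal V_x$ we have $A_e(-\nu)=\pm(\beta-\nu)$ for $e\notin J$. So for $S\subseteq J$,

$$
\tau A_{J\setminus S}(-\nu)=\pm(\nu+\lambda)^{1-k-|S|}(\nu+\beta)^{n-1-|S|}A_S(\nu). \tag{4.9}
$$

As $S$ runs over the subsets of $J$, both the $A_S(\nu)$ and the $A_{J\setminus S}(-\nu)$ are bases of $\Lambda$ over $\Bbbk[\nu]$, with independent symbols. Degree and symbol extend to $\mathcal V_x$ by expanding at large $\nu$. By (4.8), $\tau$ preserves degrees and multiplies symbols by $\xi$.

**Step 1: the relation telescopes.** By (4.1) and Lemma 2, there is a $Q\in\mathcal D$ with $QF=0$ and $\nu Q=q$ in $\mathcal V_x$. Order $Q$ with the derivatives on the left. Use the first relation in (A.5) to remove the $u_e$, and the second to bring all derivatives to a common order $m$. This gives a finite sum

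$$
\nu Q=(\partial_{[n]})^m\sum_\delta c_\delta(\nu)\,v_\delta\qquad\text{in }\mathcal V, \tag{4.10}
$$

where the $c_\delta$ have poles only at integer $\nu$. The same manipulations give, for every $l\geq 0$,

$$
\nu\,Q\,\Phi_l=\prod_e(-b_e)^m\,\sum_\delta c_\delta(\nu)\prod_e\varphi_{l+\delta_e}(b_e).
$$

Multiply by $g_l$, sum over $l$, and use $QZ_\lambda=0$. Different products $\prod_e\varphi_{l_e}(b_e)$ have different lowest monomials, so the coefficient of each product vanishes. For each $\delta$ and all large $l$ this says

$$
\sum_j g_{l+j}\,c_{\delta-j\mathbf 1}(\nu+j)=0 .
$$

After division by $g_l$ this is an identity of rational functions of $\nu$, equivalent to

$$
\sum_j\tau^j\big(c_{\delta-j\mathbf 1}\,v_{\delta-j\mathbf 1}\big)=0 .
$$

Each $1-\tau^j$ is divisible by $1-\tau^{-1}$. So the terms of (4.10) along each line $\delta+\mathbb Z\mathbf 1$ add up to an element of $(1-\tau^{-1})\mathcal V$. Hence

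$$
q=h-\tau^{-1}h\qquad\text{for some }h\in\mathcal V_x . \tag{4.11}
$$

**Step 2: $h$ has no poles.** Let $\alpha$ lie in the algebraic closure of $\Bbbk$, with $\alpha\neq-\lambda,-\beta$. By (4.9), $h$ has a pole at $\nu=\alpha$ if and only if $\tau^{-1}h$ has one at $\alpha+1$. Since $q$ is polynomial, this happens if and only if $h$ has a pole at $\alpha+1$.

The two exceptional points differ by $2\epsilon$, so a coset of $\mathbb Z$ contains at most one of them. Any pole of $h$ would therefore repeat indefinitely in at least one direction, which is impossible for a rational function. Thus $h\in\Lambda$. By (4.11), also $\tau^{-1}h\in\Lambda$.

**Step 3: comparing degrees.** Write $h=\sum_{S\subseteq J}p_S(\nu)A_S(\nu)$ with polynomials $p_S$. Since $h\in\tau\Lambda$, equation (4.9) shows that $(\nu+\beta)^{n-1-|S|}$ divides $p_S$ whenever the exponent is positive. So $h\neq0$ would imply $\deg h\ge n-1$.

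The operator $1-\tau^{-1}$ multiplies symbols by $1-\xi^{-1}$, which vanishes nowhere. We would then have $\deg q=\deg h\ge n-1$, contrary to assumption. Hence $h=0$ and $q=0$.

### 4.4 The result

We have shown that (4.7) is a basis of $\mathcal W_{\rm top}$. For $i=0,1$, the operator $\partial_0^i\mathcal L_0^j$ equals $(x_0^2-1)^j\partial_0^{2j+i}$ plus lower derivatives. So the elements $\partial_0^a\partial_SF$, with $S$ a set of hard rungs and $a+|S|\le L-1$, also form a basis.

The residue of a squared rung produces $\partial_e$. The derivative $\partial_t$ is proportional to $\partial_0$, apart from its action on the prefactor $(1-x_0^2)^\epsilon$, which is another triangular change. This proves the Theorem for $\mathcal W_{\rm top}$.

## 5 The integral bases of the daughter topologies

### 5.1 Reduction of a daughter

Let $S$ be a proper subset of the rungs, and take $X=S\cup\{0\}$. The links in $X$ form disjoint open chains, so we can integrate out the vectors one at a time, starting from the end of a chain.

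An end vector attached to $\mathbf w$ by the link $e$ has the form $u_e\mathbf w+\sqrt{1-u_e^2}\,\mathbf v$. Here $u_e$ has density proportional to $(1-u_e^2)^{\lambda-1/2}$, and $\mathbf v$ is uniform on the unit sphere orthogonal to $\mathbf w$. Odd moments of $\mathbf v$ vanish, and even moments are polynomials in the remaining scalar products. An isolated vector is averaged over the whole sphere.

It follows that the $u_e$ with $e\in X$ are independent. It also follows that the average of a polynomial $N$ at fixed values of these $u_e$ is a polynomial $\bar N$ in them, with coefficients in $\Bbbk$. Comparing the densities in $d$ and $d+2$ dimensions shows that $\bar{\mathcal G}$ is a non-zero multiple of $\prod_{e\in X}(1-u_e^2)$.

By Lemma 1, modulo derivatives in the variables outside $X$, we have for every integer $j$

$$
N\mathcal G^{\kappa+j}\equiv\bar N_j\,\mathcal G^{\kappa+j},\qquad \mathcal G^{\kappa+j+1}\equiv C_j\prod_{e\in X}(1-u_e^2)\,\mathcal G^{\kappa+j}. \tag{5.1}
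$$

Here $\bar N_j$ is the average in $d+2j$ dimensions and $0\neq C_j\in\Bbbk$.

Modulo daughters with fewer rungs, we may reduce to simple poles and put $u_e=x_e$ in the factors on the right. If $S$ contains a rung that is not hard, (5.1) makes every integrand of this topology vanish. Otherwise every integrand is a multiple of $\mathcal C[S]$. Together with section 4, induction on the number of rungs shows that (2.4) spans $\mathcal W$.

### 5.2 Classification of integral bases

A total derivative in a higher topology could still relate different daughters. We now exclude this.

Let $x^*$ be the given regular point. Keep $x_e=\pm1$ for $e\notin J$, and treat the $x_e$ with $e\in J$ as variables. Let $\mathcal O$ be the ring of rational functions of these variables over $\Bbbk$ that have no pole at $x^*$. Let $\mathcal W_{\mathcal O}$ be the module of integrands (2.3) with coefficients in $\mathcal O$, modulo total derivatives.

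The reductions above divide only by non-zero elements of $\Bbbk$, by $x_e^2-1$ with $e\in J$, and in each degree by a determinant that is non-zero at $x^*$. So (2.4) generates $\mathcal W_{\mathcal O}$.

Consider a relation among these generators. It can be specialized to almost every $x$, so by section 4 the coefficients of the mother integrals vanish. What remains is a relation $\sum_Sc_S\,\mathcal C[S]=0$.

Choose real $x_0\in(-1,1)$, real $x_e>1$ for the hard rungs, and a large integer $d$. Integrate the relation over $G>0$ at fixed $u_0=x_0$. The hard propagators are regular there. The other propagators cause neither divergences nor boundary terms, because $0<\mathcal G\le1-u_e^2$ on this domain by Fischer's inequality. So the total derivatives integrate to zero.

With $\mathcal C[S]$ normalized as in (2.3), the independence found in section 5.1 gives

$$
\sum_Sc_S\prod_{e\in S}\phi(x_e)=0,\qquad \phi(x)\propto\int_{-1}^1du\,\frac{(1-u^2)^{\lambda-1/2}}{u-x}.
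$$

The function $\phi$ has a branch cut, so it is not rational. Taking the variables one at a time shows that every $c_S$ vanishes. This holds for all large integer $d$, and hence identically in $d$.

Thus $\mathcal W_{\mathcal O}$ is free with basis (2.4). Setting $x=x^*$ commutes with the quotient by total derivatives, so (2.4) is a basis of $\mathcal W$ at $x^*$. This completes the proof of the Theorem. ∎

## 6 Examples

The values of $\dim\mathcal W_{\rm top}$ through four loops are:

| | $r=0$ | $r=1$ | $r=2$ | $r=3$ | $r=4$ | $r=5$ |
|---|---|---|---|---|---|---|
| $L=1$ | 1 | 1 | 1 | | | |
| $L=2$ | 2 | 3 | 4 | 5 | | |
| $L=3$ | 3 | 5 | 8 | 12 | 17 | |
| $L=4$ | 4 | 7 | 12 | 20 | 32 | 49 |

The last entry of each row is $(L-1)2^L+1$, the number in [9].

**Massless propagators:** The inner rungs are not hard. An outer rung is hard exactly when both legs attached to it are off shell. For $L\ge2$ the top sector therefore has $L$, $2L-1$ or $4L-4$ masters. At two loops these are the numbers $2,3,4$ of [3]. With on-shell legs they agree with the three masters at three loops [5] and the four at four loops [6].

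**The double box:** Put $a_e=(x_e^2-1)\partial_e+\beta x_e$, let $\{e,f,g,h\}=\{0,1,2,3\}$, and define

$$
B_{ef}=a_ea_f+\beta(x_ea_f+x_fa_e)+x_ex_f\mathcal L_0 .
$$

With $p=1$, Lemma 3 gives seven identities in $\mathcal W_{\rm top}$:

$$
\begin{gathered}
(B_{ef}-B_{gh})F=0,\\
\big[2\beta a_e+\beta^2x_e+(x_e-x_fx_gx_h)\mathcal L_0-x_fa_ga_h-x_ga_fa_h-x_ha_fa_g\big]F=0 .
\end{gathered}
$$

They reduce all second derivatives, for any masses. The masters are the scalar double box, its $t$-derivative, and one integral with a squared propagator for each hard rung.

In the massless setting of [2] the central rung is not hard. Once coefficients may depend on $\epsilon$, the daughters $\mathcal A_{212}$ and $\mathcal A_{213}$ therefore carry no master. With generic masses each of the seven daughters carries one, and the cut has twelve masters in all.

**The massless on-shell ladder:** Here every rung has $x_e=1$, and $z\equiv x_0=1+2t/s$. Define polynomials $o_m$ by

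$$
o_m(\nu^2)=\frac{(\beta+\nu)^m-(\beta-\nu)^m}{2\nu}.
$$

Take $S=\{0\}$ and $p=1$ in Lemma 3, and divide by $z-(-1)^L$. Every maximal cut $\mathcal A$ of the scalar ladder then obeys

$$
\Big[\big(z+(-1)^L\big)\,\partial_z\,o_L(\mathcal L)+o_{L+1}(\mathcal L)\Big]\,(1-z^2)^{-\epsilon}\mathcal A=0,\qquad \mathcal L=(z\partial_z+\beta)^2-\partial_z^2 . \tag{6.1}
$$

This operator has order $L$. By the Theorem, no operator of lower order annihilates the integrand modulo total derivatives.

Two direct checks are easy. For $L=1$, equation (6.1) is solved by $(1-z^2)^{-\epsilon}\mathcal A=(1-z)^{-1-2\epsilon}$, as required by $\mathcal G=-(1-z)^2$. For $L=2$, put $y_1=1-G_{02}$ and $y_2=1-G_{13}$, so that

$$
\mathcal G=2y_1y_2\,\big(1-z-y_1-y_2+\tfrac12y_1y_2\big).
$$

The integral of $\mathcal G^{-1-\epsilon}$ over the small triangle near $z=1$ is proportional to

$$
(1-z)^{-1-3\epsilon}\Big[1-\frac{\epsilon}{6}(1-z)+\dots\Big].
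$$

Equation (6.1) reproduces both the exponent and the first correction.

## 7 Conclusion

We have determined the integral bases on the iterated two-particle cut for every planar four-point ladder. The basis (2.4) holds at any loop order, for any masses, and exactly in $\epsilon$. The mother coefficients of a given integrand follow from explicit steps: (3.3) removes the numerator, (B.3) restores the dimension, and (4.4) and (4.2) lower the derivatives.

Three cases lie outside the result. Topologies with a pinched rail are invisible to this cut, as they were in [2], and need other cuts. Non-regular values of $s$ and $t$ have not been treated. When masses coincide, graph symmetries may identify some elements of (2.4). A natural next step is to attach more legs to the ends of the ladder, where the partial waves acquire tensor indices.

## A Some useful formulae

We work in one variable $u$ and drop the index $e$.

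**Operator identities:** Direct multiplication, using $\lambda+\beta=1$, gives

$$
A(-\nu-1)A(\nu)=(u^2-1)(\mathcal L-\nu^2)-(\nu+\lambda)(\nu+\beta), \tag{A.1}
$$

$$
\big(\mathcal L-(\nu+1)^2\big)A(\nu)=A(\nu+2)\,(\mathcal L-\nu^2), \tag{A.2}
$$

$$
A(\nu)=A(-\lambda)+(\nu+\lambda)u,\qquad \partial A(-\lambda)=\mathcal L-\lambda^2 . \tag{A.3}
$$

**Bessel functions:** The definition of $\varphi_l$ makes sense for every integer $l$. It is a Laurent series over $\Bbbk$ whose lowest term is a non-zero multiple of $b^l$. The Bessel recurrences read

$$
\varphi_l'=\varphi_{l+1}+\frac lb\,\varphi_l=\varphi_{l-1}-\frac{l+2\lambda}{b}\,\varphi_l . \tag{A.4}
$$

On signatures $\mathcal L$ acts as $(b\,\partial_b+\lambda)^2-b^2$, so $\mathcal L\varphi_l=\nu^2\varphi_l$ is Bessel's equation. Then (A.3) gives $A(-\lambda)\varphi_l=-(\nu^2-\lambda^2)\varphi_l/b$. Combining this with (A.3) and (A.4) proves (3.5).

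From (3.5) and (A.3) we also obtain

$$
2\nu\,u\,\varphi_l=(\nu+\lambda)\varphi_{l+1}+(\nu-\lambda)\varphi_{l-1},\qquad 2\nu\,\varphi_l=\partial\,(\varphi_{l+1}-\varphi_{l-1}). \tag{A.5}
$$

**The elements $v_\delta$:** In the one-variable version of $\mathcal V$, start from $v_0=1$ and define, moving away from $j=0$,

$$
v_{j\pm1}=\frac{A\big(\pm(\nu+j)\big)}{\lambda\pm(\nu+j)}\,v_j .
$$

By (A.2), $\mathcal Lv_j=(\nu+j)^2v_j$. By (A.1), a step up and a step down are inverse to each other, so the displayed formula holds for all $j$ and both signs. The $v_j$ therefore satisfy (3.5) and (A.5) with $\nu$ replaced by $\nu+j$. In $n$ variables, $v_\delta$ is the product of the $v_{\delta_e}$.

## B The dimension shift

Raising $\lambda$ by one turns $\varphi_{l-1}$ into $(2\lambda+2)\varphi_l/b$. So (3.4) gives

$$
Z_{\lambda+1}=\frac{(2\lambda+2)^{n-1}}{\lambda(2\lambda+1)}\sum_{l\ge1}\theta_l,\qquad \theta_l=\frac{\nu\,l\,(l+2\lambda)\,g_l\,\Phi_l}{b_0\cdots b_{n-1}} . \tag{B.1}
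$$

We set $\theta_0=\theta_{-1}=0$.

The polynomial $\Pi(\nu)=[(\nu-\lambda)(\nu-\lambda+1)]^n$ is coprime to $\Pi(-\nu)$. Euclid's algorithm, followed by symmetrization under $\nu\to-\nu$, gives a polynomial $\omega$ such that $\pi=\omega\Pi$ satisfies $\pi(\nu)+\pi(-\nu)=1$. Define

$$
U(\nu)=(\nu-1)\,\omega(\nu-1)\,(\nu-\lambda)(\nu-\lambda-1)\prod_{e\in[n]}\big[\nu-\lambda+u_eA_e(-\nu)\big]. \tag{B.2}
$$

From (3.5) and (A.4),

$$
\begin{aligned}
\big[\nu-\lambda+uA(-\nu)\big]\varphi_l&=-\frac{l(l-1)}{b}\,\varphi_{l-1},\\
\big[-\nu-\lambda+uA(\nu)\big]\varphi_l&=-\frac{(l+2\lambda)(l+2\lambda+1)}{b}\,\varphi_{l+1}.
\end{aligned}
$$

Using $(l+1)g_{l+1}=(l+2\lambda)g_l$, we find for all $l\ge0$

$$
g_lU(\nu)\Phi_l=(-1)^n\pi(\nu-1)\,\theta_{l-1},\qquad g_lU(-\nu)\Phi_l=-(-1)^n\pi(-\nu-1)\,\theta_{l+1}.
$$

Insert these into (3.7). Each $\theta_l$ with $l\ge1$ acquires the coefficient $(-1)^n[\pi(\nu)+\pi(-\nu)]=(-1)^n$. Comparison with (B.1) gives the operator used in Lemma 2:

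$$
Z_{\lambda+1}=\frac{2(-1)^n(2\lambda+2)^{n-1}}{2\lambda+1}\;U^\sharp Z_\lambda . \tag{B.3}
$$
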